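\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\divi}{div}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\rddown}[1]{\lfloor #1\rfloor}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{conj}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}

\title[The inductive theorem for the index conjecture]{A Simpler Proof of the Inductive Theorem for the Index of log Calabi-Yau Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14E30, 14J32, 14J45.}

\begin{document}

\begin{abstract}
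Y.~Xu reduced the index conjecture for lc and slc log Calabi-Yau pairs to the case of klt varieties without boundary and the boundedness of B-pluricanonical representations in lower dimension. We give a simpler proof, which needs no complements, no BAB theorem and no gluing of sections. A pair that is not klt is handled by one cyclic cover. A klt pair is handled by one Mori fibre space, whose base we show to be a klt log Calabi-Yau pair with bounded denominators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the index conjecture. For a finite set $\mathfrak R\subset[0,1]\cap\Q$, put $\Phi(\mathfrak R)=\{1-r/k \mid r\in\mathfrak R,\ k\in\N\}$.

\begin{conj}\label{c-lc}
Given $d$ and $\mathfrak R$, there is $n\in\N$ such that $n(K_X+B)\sim0$ for every projective lc pair $(X,B)$ of dimension $d$ with $B\in\Phi(\mathfrak R)$ and $K_X+B\sim_\Q0$.
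\end{conj}

\begin{conj}\label{c-slc}
The same holds for projective slc pairs.
\end{conj}

Xu \cite{Xu} reduced these statements to the next two.

\begin{conj}\label{c-abs}
Given $d$, there is $n\in\N$ such that $nK_X\sim0$ for every projective klt variety $X$ of dimension $d$ with $K_X\sim_\Q0$.
\end{conj}

\begin{conj}\label{c-rep}
Given $d$ and $m$, there is a bound for the order of the image of
$$\rho_m\colon\Bir(X,B)\to \mathrm{GL}\big(H^0(X,m(K_X+B))\big)=\CC^*$$
valid for all projective dlt pairs $(X,B)$ of dimension $d$ with $m(K_X+B)\sim0$.
\end{conj}

\begin{rem}\label{r-equiv}
By global ACC (Theorem \ref{t-acc}(2)), applied on the normalisation, Conjectures \ref{c-lc} and \ref{c-slc} are unchanged if the sets $\Phi(\mathfrak R)$ are replaced by all finite sets, or by all DCC sets, of rational numbers. In Conjecture \ref{c-rep}, Xu allows a bounded multiple $km$ in place of $m$. This is equivalent, since $\rho_{km}=\rho_m^k$. We use Conjecture \ref{c-rep} only for klt pairs.
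\end{rem}

Our first result treats non-normal pairs and normal non-klt pairs by the same argument.

\begin{thm}\label{t-nonklt}
\begin{enumerate}
\item Conjecture \ref{c-rep} in dimension $\le d-1$ implies Conjecture \ref{c-slc} for connected non-klt pairs of dimension $d$.
\item Conjecture \ref{c-rep} in dimension $\le d-2$ and Conjecture \ref{c-lc} in dimension $d-1$ imply Conjecture \ref{c-lc} for non-klt pairs of dimension $d$.
\end{enumerate}
\end{thm}

For klt pairs we prove the following unconditional statement. It is an effective version, for log Calabi-Yau pairs with Fano fibres, of a theorem of Ambro \cite[Theorem 4.1]{Amb05}.

\begin{thm}\label{t-descent}
Given $d,r\in\N$, there is $n\in\N$ with the following property. Let $(X,B)$ be a projective klt pair of dimension $d$ with $rB$ integral and $K_X+B\sim_\Q0$. Let $f\colon X\to Z$ be a contraction onto a projective variety with $-K_X$ ample over $Z$. Then there is a klt pair $(Z,\Delta)$ such that $n\Delta$ is integral, $K_Z+\Delta\sim_\Q0$, and
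$$n(K_X+B)\sim nf^*(K_Z+\Delta).$$
\end{thm}

The klt case then follows by induction on the dimension.

\begin{thm}[{\cite[Theorem 1.8]{Xu}}]\label{t-klt}
Conjecture \ref{c-abs} in dimension $\le d$ implies Conjecture \ref{c-lc} for klt pairs of dimension $\le d$, and for klt pairs of dimension $d+1$ with $B\ne0$.
\end{thm}

Together these give the main result.

\begin{thm}[{\cite[Theorem 1.12]{Xu}}]\label{t-main}
Assume Conjecture \ref{c-abs} in dimension $\le d$.
\begin{enumerate}
\item If Conjecture \ref{c-rep} holds in dimension $\le d-2$, then Conjecture \ref{c-lc} holds in dimension $d$.
\item If Conjecture \ref{c-rep} holds in dimension $\le d-1$, then Conjecture \ref{c-slc} holds in dimension $d$.
\end{enumerate}
\end{thm}

We close the introduction with two remarks on earlier work.

\begin{rem}[Other proofs]
For klt pairs, Xu uses the tower of Mori fibre spaces of \cite{DCS}, the torsion bound of \cite{Flo}, and the boundedness of Fano type fibrations \cite{Bir18}, which rests on the BAB theorem. For the remaining pairs he uses boundedness of complements \cite{Bir19}, effective adjunction in relative dimension one \cite{PS}, and the gluing of admissible sections \cite{Xu18}. Jiang and Liu \cite{JL} reworked the non-klt part, again with admissible sections. Birkar \cite{Bir23} settled the rationally connected klt case, also building on BAB.

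The recent preprints \cite{OAI1,OAI2,HLS2} prove the four conjectures unconditionally. Their much longer arguments draw on good minimal models in all dimensions, product decomposition theorems, and the boundedness of rationally connected Calabi-Yau pairs.

We use none of these results. Our inputs are the minimal model program, the ACC theorems of \cite{HMX,BZ} with one corollary from \cite{HMX}, Ambro's canonical bundle formula, and the connectedness theorem.
\end{rem}

\begin{rem}[Origin of the ideas]
Letting the group of a cyclic cover act on minimal lc centres goes back to Fujino \cite{Fuj} and Ishii \cite{Ish}. Lemma \ref{l-source}, which we reprove, is Koll\'ar's \cite{KolS}. Residues on minimal centres are applied to index problems in \cite{FMM,OAI2,HLS2}. In Theorem \ref{t-nonklt} we only rearrange these ideas: taking the cover of the slc pair itself removes the gluing step.

The new part is the proof of Theorem \ref{t-descent}. Like Hacon and Xu \cite{HX}, we combine boundedness of the fibres with \cite{BZ}. Ambro's construction of $\Delta$ involves a small perturbation, and Lemma \ref{l-threshold} shows that its size can be fixed in advance. The proof of that lemma adapts a standard ACC argument from \cite{HMX,Bir19}. It replaces the much deeper b-semiampleness theorem \cite{BFMT}; see \cite{HLS1} for uniform versions of the latter in families.
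\end{rem}

Section 2 states the results we quote, and Section 3 contains the proofs.

\section{Preliminary}

By spreading out and specialising, the statements above do not depend on the algebraically closed ground field of characteristic zero, so we work over $\CC$. Divisors have rational coefficients. We write $D\sim D'$ if $D-D'$ is the divisor of a rational function, $\mu_PD$ for the coefficient of a prime divisor $P$ in $D$, and $D\in\Lambda$ if the non-zero coefficients of $D$ lie in $\Lambda$. For singularities of pairs we follow \cite{Kol}.

\subsection{Calabi-Yau pairs}\label{s-cy}
A \emph{Calabi-Yau pair} is a projective lc pair $(X,B)$ with $K_X+B\sim_\Q0$. We have $m(K_X+B)\sim0$ exactly when there is a rational $m$-canonical form $\theta$ with $\divi\theta=-mB$. We call $\theta$ a \emph{generator} of degree $m$. It is unique up to a scalar, and the least such $m$ is the \emph{index}.

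On every birational model, the crepant transform of $B$ is $-\frac1m\divi\theta$. Hence the index is unchanged by passing to a dlt model or running any MMP on $X$. Also, a birational self-map $h$ with $h^*\theta=c\theta$ lies in the group $\Bir(X,B)$ of crepant birational self-maps, and $\rho_m(h)=c$.

An \emph{lc place} is a divisor over $X$ of log discrepancy zero. Any finite set of lc places appears on some $\Q$-factorial dlt model: take one such model, extract the places by \cite[Corollary 1.4.3]{BCHM}, and take a dlt model again.

If $(X,B)$ is dlt and $D$ is a component of $\rddown B$, then $(D,\Diff_D(B-D))$ is a dlt Calabi-Yau pair with generator $\theta_D:=\Res_D\theta$. If the coefficients of $B$ lie in a fixed DCC set, so do those of the different \cite[Proposition 3.4.1, Lemma 4.1]{HMX}.

\begin{thm}[{Connectedness, \cite[Proposition 4.37]{Kol}}]\label{t-conn}
Let $(X,B)$ be a $\Q$-factorial dlt Calabi-Yau pair with $\rddown B$ disconnected. Then $\rddown B$ consists of exactly two prime divisors. Moreover, $(X,B)$ is crepant birational to a pair with a contraction whose generic fibre is $(\PP^1,0+\infty)$, and the two divisors correspond to $0$ and $\infty$.
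\end{thm}

\subsection{Slc pairs and cyclic covers}\label{s-cover}
Let $(X,B)$ be a connected projective slc pair with $K_X+B\sim_\Q0$ and $mB$ integral. Choose an open set $X^\circ$, with complement of codimension $\ge2$, which has only smooth and double normal crossing points and on which $\mathcal L=\OO(m(K_X+B))$ is invertible. Let $N$ be the order of $\mathcal L$ in $\Pic X^\circ$. Since $X$ is $S_2$, we have $H^0(X^\circ,\OO)=\CC$ and
$$mN(K_X+B)\sim0 .$$
A trivialisation $\omega$ of $\mathcal L^N$ defines an \'etale cyclic cover
$$\pi\colon Y^\circ=\Spec_{X^\circ}\bigoplus_{i=0}^{N-1}\mathcal L^{-i}\to X^\circ .$$
For $0<i<N$ the sheaf $\mathcal L^{-i}$ has no non-zero section: the $N$-th power of one would be a non-zero constant, so $\mathcal L^{-i}$ would be trivial. Thus $Y^\circ$ is connected. The sheaf $\pi^*\mathcal L$ has a trivialisation $\theta$ with
$$\theta^N=\pi^*\omega,\qquad g^*\theta=\zeta\theta,$$
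where $g$ generates the covering group and $\zeta$ is a primitive $N$-th root of unity.

Let $Y_i$ be the normalisations of $X$ in the function fields of the irreducible components of $Y^\circ$. Each $Y_i$ is finite and \'etale in codimension one over a component of the normalisation of $X$. Pulling back $B$ and the conductor therefore makes $Y_i$ a Calabi-Yau pair with generator $\theta_i=\theta|_{Y_i}$ \cite[Corollary 2.43]{Kol}. These pairs are all klt if and only if $(X,B)$ is klt. If $X$ is normal, there is only one of them.

\subsection{Generalised pairs}\label{s-gen}
In a generalised pair $(Y,\Gamma+M)$, the nef part $M$ is a nef divisor on a resolution of $Y$, and $M_Y$ denotes its pushforward. We use three basic facts about projective generalised pairs \cite[Remark 4.2, Lemmas 4.4 and 4.5]{BZ}.
\begin{itemize}
\item If $Y$ is $\Q$-factorial, then decreasing $\Gamma$, or replacing a sum $M=M_1+M_2$ of nef divisors by $M_1$, does not decrease log discrepancies.
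\item If the pair is generalised klt and $S$ is a divisor over $Y$ of log discrepancy $\le1$, there is a $\Q$-factorial model $Y'\to Y$ which contains $S$ and has no exceptional divisor other than possibly $S$.
\item If the pair is $\Q$-factorial generalised klt and $K_Y+\Gamma+M_Y$ is not pseudo-effective, some MMP for this divisor ends with a Mori fibre space.
\end{itemize}

\subsection{Theorems on ACC}
All uniform bounds that we quote are in the next two statements.

\begin{thm}[{\cite[Theorems 1.1, 1.5]{HMX}, \cite[Theorems 1.5, 1.6]{BZ}}]\label{t-acc}
Fix $d,p\in\N$ and a DCC set $\Lambda\subset[0,1]$. Let $(Y,\Theta)$ range over lc pairs of dimension $\le d$ with $\Theta\in\Lambda$.
\begin{enumerate}
\item The lc thresholds of effective Cartier divisors with respect to $(Y,\Theta)$ satisfy the ACC.
\item If $Y$ is projective and $K_Y+\Theta\equiv0$, the coefficients of $\Theta$ lie in a fixed finite set.
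\end{enumerate}
Now let $Y$ be projective, and let $M$ range over nef divisors on resolutions of $Y$ such that $pM$ is Cartier and $M_Y$ is $\Q$-Cartier.
\begin{enumerate}
\setcounter{enumi}{2}
\item The thresholds $\sup\{\lambda\ge0\mid (Y,\Theta+\lambda M)\text{ is generalised lc}\}$ satisfy the ACC.
\item The numbers $\lambda\ge0$ for which $(Y,\Theta+\lambda M)$ is generalised lc, $K_Y+\Theta+\lambda M_Y\equiv0$ and $M\not\equiv0$ satisfy the ACC.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Corollary 1.7]{HMX}; see \cite[Propositions 2.4, 3.1]{HX}}]\label{t-bdd}
Fix $d,r\in\N$. The klt Calabi-Yau pairs $(F,B_F)$ of dimension $\le d$ with $rB_F$ integral and $-K_F$ ample form a bounded family. In particular, $-lK_F$ is very ample of bounded degree for some $l=l(d,r)$.
\end{thm}

\subsection{Canonical bundle formula}\label{s-cbf}
Let $f\colon X\to Z$ be a contraction of normal projective varieties and $(X,B)$ a sub-pair with $K_X+B\sim_\Q0$. Assume that the generic fibre $(F,B_F)$ is a klt pair, with a generator $\theta$ of degree $m$. Choose a rational top form $\eta$ on $Z$, and use it to define the canonical divisor on all models of $Z$. Then
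$$\tfrac1m\divi(\theta\otimes\eta^m)+B=f^*L$$
for a unique divisor $L\sim_\Q0$ on $Z$. In particular $m(K_X+B)\sim mf^*L$.

Let $\sigma\colon Z'\to Z$ be a resolution. For a prime divisor $D\subset Z'$, let $t_D$ be the lc threshold of the pullback of $D$ over the generic point of $D$, computed on a crepant model of $(X,B)$ which maps to $Z'$. The \emph{discriminant} and the \emph{moduli part} are defined by
$$B_{Z'}=\sum_D(1-t_D)D,\qquad \sigma^*L=K_{Z'}+B_{Z'}+M_{Z'} .$$
The divisor $M_{Z'}$ depends only on $Z'$ and the triple $(F,B_F,\theta)$. Every such triple over $\CC(Z)$ arises in this way: take a projective model $X$ and put $B=-\frac1m\divi(\theta\otimes\eta^m)$, so that $L=0$. We need the following facts.

\begin{itemize}
\item[(a)] Under a generically finite base change, if $\tilde D$ dominates $D$ with ramification index $e$, then $\mu_{\tilde D}M=e\,\mu_DM$ \cite[Proposition 3.1]{Amb05}.
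\item[(b)] For a suitable $Z'$, the moduli part on every higher model is the pullback of $M_{Z'}$, and $M_{Z'}$ is $\Q$-linearly equivalent to the pullback of a nef and big divisor under a contraction from $Z'$ onto a projective variety \cite[Theorem 3.3]{Amb05}.
\item[(c)] Let $h\colon V\to U$ be smooth and projective, where $U$ is the complement of an snc divisor in a smooth projective variety $T$. Assume that the local monodromies on the middle cohomology are unipotent. Then $h_*\omega_{V/U}$ has a canonical extension to a vector bundle on $T$. This extension commutes with pullback to any smooth projective variety on which the preimage of $T\setminus U$ is supported on an snc divisor. Over a codimension one point where the family has a semistable model, it is the direct image of the relative dualising sheaf of that model. See \cite[Theorem 4.4 and its proof]{Amb04}.
\end{itemize}

\section{Proof of main theorems}

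\subsection{Proof of Theorem \ref{t-nonklt}}
Fix an even integer $m$. We write $(X,\theta)$ for a Calabi-Yau pair with a generator of degree $m$. Two such objects are \emph{equivalent} if a birational map pulls one form back exactly to the other.

Define the \emph{sources} of $(X,\theta)$ recursively. A klt pair is its own source. Otherwise, the sources of $(X,\theta)$ are those of the pairs $(D,\theta_D)$, where $D$ runs over the lc places, each realised on a dlt model. The lc places and their residues depend only on the function field and on $\theta$. So equivalent objects have the same sources up to equivalence.

\begin{lem}[Koll\'ar]\label{l-source}
Any two sources of $(X,\theta)$ are equivalent. If they have dimension $\dim X-1$, there are at most two lc places.
\end{lem}

\begin{proof}
By induction on the dimension, each $(D,\theta_D)$ has a unique source. To compare two lc places, pass to a $\Q$-factorial dlt model $(X,B)$ containing both.

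Suppose two components $D,D'$ of $\rddown B$ meet. A component of $D\cap D'$ is an lc place of both $D$ and $D'$, and the two iterated residues of $\theta$ on it agree because $m$ is even. So $D$ and $D'$ have the same source, of dimension $\le\dim X-2$. This proves uniqueness when $\rddown B$ is connected.

If $\rddown B$ is disconnected, Theorem \ref{t-conn} gives $\CC(X)=\CC(V)(x)$ and $\theta=(dx/x)^m\otimes\alpha$, where $\alpha$ is an $m$-canonical form on the base $V$. The two components are $x=0$ and $x=\infty$, and both residues equal $\alpha$. This proves uniqueness in general.

Finally, on a dlt model containing three lc places, $\rddown B$ is connected by Theorem \ref{t-conn}. Then two components meet, so the source has dimension $\le\dim X-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-nonklt}]
By Remark \ref{r-equiv}, we may fix an even $m$ with $mB$ integral. In case (2), replace $(X,B)$ by a dlt model. Take the cover of \ref{s-cover}. It suffices to bound its degree $N$.

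If two irreducible components of $Y^\circ$ meet, they cross normally along a divisor. This divisor is an lc place of both, and the two residues of $\theta$ on it agree because $m$ is even. Since $Y^\circ$ is connected, Lemma \ref{l-source} shows that all the $(Y_i,\theta_i)$ have the same source $(W,\theta_W)$. As $(X,B)$ is not klt, $\dim W\le d-1$.

The automorphism $g$ makes $(Y_1,\zeta\theta_1)$ equivalent to some $(Y_j,\theta_j)$. Hence $(W,\zeta\theta_W)$ is equivalent to $(W,\theta_W)$. In other words,
$$\zeta\in\rho_m(\Bir(W,B_W)),$$
where $(W,B_W)$ is a klt pair with $m(K_W+B_W)\sim0$. So Conjecture \ref{c-rep} in dimension $\dim W$ bounds $N$. This proves (1), and it proves (2) unless $\dim W=d-1$.

In the remaining case, let $S$ be a component of $\rddown B$. By adjunction and Conjecture \ref{c-lc} in dimension $d-1$, the pair induced on $S$ has a generator $\beta$ of degree $mk$, with $k$ bounded. By Lemma \ref{l-source}, at most two prime divisors of $Y^\circ$ lie over $S$, so $g^2$ preserves such a divisor $D$. We have $\theta_D^{kN}=\pi^*(\Res_S\omega)^k$, and $(\Res_S\omega)^k$ is a scalar multiple of $\beta^N$. Thus $\theta_D^k$ is a scalar multiple of $\pi^*\beta$, and is invariant under $g^2$. Hence $\zeta^{2k}=1$, and $N$ divides $2k$.
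\end{proof}

\subsection{Proof of Theorem \ref{t-descent}}
The moduli part will be pulled back from one of finitely many divisors $H$, each of which becomes semiample after subtracting a small multiple of a fixed effective divisor $E$. The first lemma says that this multiple can be chosen uniformly.

\begin{lem}\label{l-threshold}
Fix $d,p\in\N$ and a DCC set $\Lambda\subset[0,1]$. There is a rational number $\delta\in(0,1)$ with the following property. Let $\sigma\colon Z'\to Z$ be a resolution of a normal projective variety of dimension $\le d$, and let $C,M,E$ be divisors on $Z'$ such that
\begin{itemize}
\item $(Z',C)$ is sub-klt, $\sigma_*C\in\Lambda$, and $K_{Z'}+C+M\sim_\Q0$,
\item $pM$ is nef and Cartier,
\item $E\ge0$ and $M-E$ is nef.
\end{itemize}
Then $(Z',C+\delta E)$ is sub-klt.
\end{lem}

\begin{proof}
Choose $\delta$ so that the interval $[1-\delta,1)$ misses the two ACC sets of Theorem \ref{t-acc}(3),(4), taken for $d$, $p$ and $\Lambda\cup\{1\}$. Suppose that the lc threshold $t>0$ of $E$ with respect to $(Z',C)$ is at most $\delta$. Let $S$ be a divisor over $Z'$ which computes it.

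For $0\le s\le t$, let $\mathcal P_s$ be the generalised pair on $Z$ with boundary $\sigma_*(C+sE)$ and nef part
$$M-sE=(1-s)M+s(M-E).$$
Its log canonical divisor is $\Q$-linearly trivial. It is generalised klt for $s<t$ and generalised lc for $s=t$. For $s$ slightly less than $t$, the log discrepancy of $S$ is less than $1$. By \ref{s-gen}, we may pass to a $\Q$-factorial model extracting at most $S$, lower the coefficient of $S$ slightly, and run an MMP. This is a $(-S)$-MMP, so it ends with a Mori fibre space $Y\to V$ on which $S$ is relatively ample.

Let $C_Y,E_Y,M_Y$ be obtained by pulling back to a common resolution (crepantly, in the case of $C$) and pushing down to $Y$. The MMP is crepant for $\mathcal P_t$. So $\mathcal P_t$ is generalised lc on $Y$, with boundary $C_Y+tE_Y$, in which $S$ has coefficient $1$. Put
$$\Theta=C_Y+aS,\qquad a=1-\mu_SC_Y>0 .$$
Then $\Theta\in\Lambda\cup\{1\}$ and $\Theta\le C_Y+tE_Y$. By \ref{s-gen}, $(Y,\Theta+(1-t)M)$ is generalised lc. By the choice of $\delta$, so is $(Y,\Theta+M)$. Moreover,
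\begin{align*}
K_Y+\Theta+M_Y&\equiv aS,\\
K_Y+\Theta+(1-t)M_Y&\equiv-(C_Y+tE_Y-\Theta)-t(M_Y-E_Y).
\end{align*}
The first divisor is ample over $V$. The negative of the second is pseudo-effective, hence nef over $V$ because $\rho(Y/V)=1$. Therefore $M_Y$ is ample over $V$, and $K_Y+\Theta+\lambda M_Y\equiv_V0$ for some $\lambda\in[1-t,1)$. Restricting to a general fibre of $Y\to V$ puts $\lambda$ in the set of Theorem \ref{t-acc}(4). This contradicts the choice of $\delta$.
\end{proof}

The second lemma is the usual compatibility of the moduli part with base change. We include a proof because we need an equality of divisors, for maps that need not be dominant.

\begin{lem}\label{l-family}
Let $(\mathcal F,\mathcal B)\to U$ be a projective family over a variety, whose generic fibre is a geometrically integral klt pair with a generator $\theta$ of degree $m$. After shrinking $U$, there are a smooth projective variety $T\supset U$ and divisors $H$ and $E\ge0$ supported on $T\setminus U$ such that:
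\begin{enumerate}
\item $H$ is nef, and $H-tE$ is semiample for every rational $t\in(0,1]$;
\item if $\varphi\colon Z'\to T$ is a morphism from a smooth projective variety whose image meets $U$, then the moduli part of the pullback of $(\mathcal F,\mathcal B,\theta)$ is $M_{Z'}=\varphi^*H$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a model $T$ as in \ref{s-cbf}(b), so that $H:=M_T\sim_\Q q^*H_0$ for a contraction $q$ and a nef and big divisor $H_0$. Choose $E_0\ge0$ with $H_0-E_0$ ample, and put $E=q^*E_0$. Then (1) holds. Shrink $U$ so that it is an open subset of $T$ missing $H$ and $E$, and so that every fibre is a klt pair with generator induced by $\theta$.

For (2), let $V\to\mathcal F$ be a resolution of a cover on which $\theta$ becomes the $m$-th power of a relative top form $s$. Since the generic fibre of $(\mathcal F,\mathcal B)$ is klt, $s$ is regular on the generic fibre of $V$. Shrink $U$ so that $h\colon V\to U$ is smooth, each component of each $V_u$ is generically finite over $\mathcal F_u$, and $s$ is a nowhere vanishing section of the vector bundle $h_*\omega_{V/U}$.

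Take a finite \'etale cover of $U$ on which the local monodromies become unipotent, and an snc compactification $\tilde T$ of it with a morphism $\tau\colon\tilde T\to T$. Let $\mathcal H$ be the canonical extension of \ref{s-cbf}(c). After blowing up the boundary, there is a divisor $\tilde H$ such that locally $s$ is an equation of $\tilde H$ times a nowhere vanishing section of $\mathcal H$. We claim that
\begin{equation}\tag{$*$}
M_{\tilde Z}=\psi^*\tilde H
\end{equation}
for every morphism $\psi\colon\tilde Z\to\tilde T$ from a smooth projective variety whose image meets $\tau^{-1}(U)$.

We compare coefficients along a prime divisor $D\subset\tilde Z$. By \ref{s-cbf}(a) we may make a generically finite base change. So assume that the boundary of $\tilde Z$ is snc, and that the pullback of $V$ has a semistable model $\bar V$ over the generic point of $D$. By \ref{s-cbf}(c), $b:=\mu_D\psi^*\tilde H$ is the least order of $s$ along a component of the reduced snc fibre $\bar V_D$. In \ref{s-cbf}, choose $\eta$ with no zero or pole along $D$, and use the model with $L=0$. Its crepant boundary on $\bar V$ is $-\divi(s\wedge\eta)$, which is at most $-b\bar V_D$, with equality along some component of $\bar V_D$. Thresholds are unchanged by crepant generically finite covers, so $t_D=b+1$. Hence $\mu_DM_{\tilde Z}=t_D-1=b$, which proves $(*)$.

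Taking $\psi$ to be the identity and using \ref{s-cbf}(a),(b) gives $\tilde H=\tau^*H$. Now let $\tilde Z$ be a resolution of a component of $Z'\times_T\tilde T$ dominating $Z'$. By $(*)$, $M_{\tilde Z}$ is the pullback of $\varphi^*H$, and (2) follows from \ref{s-cbf}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-descent}]
\emph{Step 1: finitely many families.}
Let $(F,B_F)$ be a pair as in Theorem \ref{t-bdd}, of dimension $e$. Its cover $F'\to F$ from \ref{s-cover}, taken for $r(K_F+B_F)$, is another such pair. If the cover has degree $N$, then
$$N\le N(-lK_F)^e=(-lK_{F'})^e,$$
which is bounded. So $m(K_F+B_F)\sim0$ for some $m=m(d,r)$. This proves the theorem when $Z$ is a point.

Write $B_F=\sum_{j<r}\frac jrB_j$ with the $B_j$ reduced and without common components, and embed $F$ by $|-lK_F|$. The degrees of $F$ and of the $B_j$ are bounded. So all the tuples $(F,B_1,\dots,B_{r-1})$ lie in a scheme $P$ of finite type, a finite union of products of Hilbert schemes.

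The locus $P_0\subset P$ where the geometric fibre is a klt pair with a generator of degree $m$ is constructible. Indeed, being a normal variety with divisors $B_j$ is a constructible condition. Over a dense open subset of any subvariety where it holds, there is a simultaneous log resolution, and the sheaf $\OO(m(K+\mathcal B))$ and its direct image commute with base change. On that open subset, either every point lies in $P_0$ or none does.

By Noetherian induction, $P_0$ is a finite union of locally closed subvarieties $U$, each with data $(\theta,T,H,E)$ as in Lemma \ref{l-family}.

\emph{Step 2: the constants.}
Let $\Lambda\subset[0,1]$ be the DCC set of numbers $1-c$, where $c\le1$ is a threshold as in Theorem \ref{t-acc}(1) for boundaries with coefficients in $\frac1r\mathbb Z$. Choose $p$ such that every $pH$ is Cartier, and let $\delta$ be given by Lemma \ref{l-threshold}. Choose a multiple $n\ge2$ of $m$ such that, on each of the finitely many $T$, the divisors $nH$ and $n\delta E$ are integral and $|n(H-\delta E)|$ is base point free. All these choices depend only on $d$ and $r$.

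\emph{Step 3: the boundary on $Z$.}
Let $f\colon(X,B)\to Z$ be as in the theorem. Step 1 applies to the geometric generic fibre, since $\overline{\CC(Z)}\cong\CC$ as abstract fields. The embedding by $|-lK_F|$ and the divisors $B_j$ are defined over $\CC(Z)$. Hence the generic fibre of $f$ is the pullback of the family over one of the $U$ by a rational map $Z\dashrightarrow U$.

Take a resolution $\sigma\colon Z'\to Z$ on which this map extends to a morphism $\varphi\colon Z'\to T$. By \ref{s-cbf} and Lemma \ref{l-family},
$$m(K_X+B)\sim mf^*L,\qquad \sigma^*L=K_{Z'}+B_{Z'}+\varphi^*H\sim_\Q0 .$$
The second formula also holds on all higher models, and every discriminant has coefficients $<1$ because $(X,B)$ is klt. So $(Z',B_{Z'})$ is sub-klt. Also $\sigma_*B_{Z'}\in\Lambda$, and $\varphi^*E$ is a well-defined effective divisor because $\varphi(Z')$ meets $U$. By Lemma \ref{l-threshold}, $(Z',B_{Z'}+\delta\varphi^*E)$ is sub-klt.

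Let $G$ be a general member of the free system $|n\varphi^*(H-\delta E)|$, and put
$$\Delta'=B_{Z'}+\delta\varphi^*E+\tfrac1nG,\qquad \Delta=\sigma_*\Delta'\ge0 .$$
Then $(Z',\Delta')$ is sub-klt by Bertini's theorem, and $n(K_{Z'}+\Delta')\sim n\sigma^*L$. Therefore $(Z,\Delta)$ is a klt Calabi-Yau pair, and
$$n(K_X+B)\sim nf^*L\sim nf^*(K_Z+\Delta).$$
The coefficients of $\Delta$ are rational and lie in the DCC set $(\Lambda\cup\{0\})+\frac1n\mathbb Z_{\ge0}$. By Theorem \ref{t-acc}(2), they lie in a finite set depending only on $d$ and $r$. Replacing $n$ by a fixed multiple makes $n\Delta$ integral.
\end{proof}

\subsection{Proof of Theorem \ref{t-klt}}
\begin{proof}
We use induction on $\dim X$, the case of a point being trivial. By Remark \ref{r-equiv}, we may assume that $rB$ is integral for a fixed $r$. If $B=0$, then $\dim X\le d$ and Conjecture \ref{c-abs} applies.

If $B\ne0$, then $K_X$ is not pseudo-effective on a small $\Q$-factorialisation. By \cite{BCHM}, a $K_X$-MMP ends with a Mori fibre space. This does not change the index, so we may assume that $f\colon X\to Z$ is a Mori fibre space. Take $n$ and $(Z,\Delta)$ from Theorem \ref{t-descent}. Since $\dim Z<\dim X$ and $n\Delta$ is integral, induction gives a bounded $k$ with $k(K_Z+\Delta)\sim0$. Then $nk(K_X+B)\sim0$.
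\end{proof}

\subsection{Proof of Main Result (Theorem \ref{t-main})}
\begin{proof}
(1) The case $d=0$ is trivial. The hypotheses for $d$ contain those for $d-1$, so by induction Conjecture \ref{c-lc} holds in dimension $d-1$. Now Theorem \ref{t-klt} covers the klt pairs of dimension $d$, and Theorem \ref{t-nonklt}(2) covers the others.

(2) We may treat the connected components of $X$ separately. Theorem \ref{t-klt} covers those that are klt, and Theorem \ref{t-nonklt}(1) covers the others.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb04} F.~Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004), 229--255.

\bibitem{Amb05} F.~Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

\bibitem{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture of Prokhorov and Shokurov}, preprint (2025).

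\bibitem{Bir18} C.~Birkar, \emph{Log Calabi-Yau fibrations}, arXiv:1811.10709.

\bibitem{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019), 345--463.

\bibitem{Bir23} C.~Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~D.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{BZ} C.~Birkar, D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem{DCS} G.~Di Cerbo, R.~Svaldi, \emph{Birational boundedness of low-dimensional elliptic Calabi--Yau varieties with a section}, Compos. Math. 157 (2021).

\bibitem{FMM} S.~Filipazzi, M.~Mauri, J.~Moraga, \emph{Index of coregularity zero log Calabi--Yau pairs}, Algebra Number Theory 19 (2025), no.~2.

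\bibitem{Flo} E.~Floris, \emph{Inductive approach to effective b-semiampleness}, arXiv:1206.6966.

\bibitem{Fuj} O.~Fujino, \emph{The indices of log canonical singularities}, Amer. J. Math. 123 (2001), 229--253.

\bibitem{HMX} C.~D.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014), 523--571.

\bibitem{HX} C.~D.~Hacon, C.~Xu, \emph{Boundedness of log Calabi-Yau pairs of Fano type}, Math. Res. Lett. 22 (2015); arXiv:1410.8187.

\bibitem{HLS1} Z.~Hu, K.~Liu, Y.~Shen, \emph{Semiampleness of Hodge line bundles and b-semiampleness of the moduli part}, arXiv:2611.12744.

\bibitem{HLS2} Z.~Hu, K.~Liu, Y.~Shen, \emph{Uniform indices and effective Iitaka fibrations}, arXiv:2612.25064.

\bibitem{Ish} S.~Ishii, \emph{The global indices of log Calabi-Yau varieties}, arXiv:math/0003060.

\bibitem{JL} C.~Jiang, H.~Liu, \emph{Boundedness of log pluricanonical representations of log Calabi--Yau pairs in dimension 2}, arXiv:2002.11928.

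\bibitem{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem{KolS} J.~Koll\'ar, \emph{Sources of log canonical centers}, arXiv:1107.2863.

\bibitem{OAI1} OpenAI, \emph{Uniform pluricanonical Iitaka fibrations}, preprint (2026), \url{github.com/openai/math}.

\bibitem{OAI2} OpenAI, \emph{Uniform indices for semi-log-canonical log Calabi--Yau pairs}, preprint (2026), \url{github.com/openai/math}.

\bibitem{PS} Yu.~G.~Prokhorov, V.~V.~Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009), 151--199.

\bibitem{Xu18} Y.~Xu, \emph{Complements on log canonical Fano varieties}, arXiv:1901.03891.

\bibitem{Xu} Y.~Xu, \emph{Some results about the index conjecture for log Calabi-Yau pairs}, arXiv:1905.00297.

\end{thebibliography}

\end{document}
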